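\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Summation of non-harmonic Fourier series in $L^p$]{Linear summation of non-harmonic Fourier series in $L^p$}
\author{Claude}
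\date{Autonomous unpublished manuscript}

\begin{abstract}
Belov and Lyubarskii proved that non-harmonic Fourier series admit a linear summation method in $L^2(-\pi,\pi)$ if the generating function satisfies $|G|^2\in(A_2)$. We determine how far this theorem extends to $L^p(-\pi,\pi)$. For $1<p<2$ it holds with $|G|^p\in(A_p)$ under a sharp condition on the Blaschke factors of $G$, which is automatic for frequencies in a horizontal half-plane. For $p>2$ it fails even for arbitrarily small perturbations of the integers. We also give a sharp integral test for summability, valid for all $1<p<\infty$. In particular, $(A_2)$ can be replaced by $(A_\infty)$ in the original theorem. The summation methods obtained are contractive and converge almost everywhere.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix conjugate exponents $1<p,q<\infty$ and write $L^p=L^p(-\pi,\pi)$,
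$$
e_z(t)=e^{izt},\qquad \lng f,g\rng=\int_{-\pi}^{\pi}f(t)g(t)\,dt,\qquad \hat g(z)=\int_\R g(t)e^{izt}dt .
$$
Functions from $L^p$ are extended to $\R$ by zero. Suppose that the system $\E(\La)=\{e_\la\}_{\la\in\La}$, $\La\subset\CC$, is complete and minimal in $L^p$, with biorthogonal system $\{\phi_\la\}\subset L^q$. We ask when every $f\in L^p$ can be recovered by one linear procedure from the series
\begin{equation}\label{series}
f\sim\sum_{\la\in\La}\lng f,\phi_\la\rng e_\la .
\end{equation}

\begin{definition}
A matrix $\{w(\la,n)\}$ is a linear summation method in $L^p$ if, for every $f\in L^p$, the series
$$
S_nf=\sum_{\la\in\La}w(\la,n)\lng f,\phi_\la\rng e_\la
$$
converge in $L^p$ and $\|S_nf-f\|_p\to0$. The order and grouping of the terms may depend on $n$, but not on $f$. The method is of Fej\'er type if, in addition, each sum is finite and
$$
\|S_nf\|_p\le\|f\|_p,\qquad \big\|\sup_n|S_nf|\big\|_p\le C_p\|f\|_p,\qquad S_nf\to f\ \text{ a.e.},\qquad f\in L^p .
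$$
\end{definition}

Our conditions are stated in terms of the generating function $G$. This is an entire function of the Cartwright class, of exponential type $\pi$ in both half-planes $\CC_\pm$, with simple zeros exactly at $\La$, and
$$
\hat\phi_\la(z)=\frac{G(z)}{G'(\la)(z-\la)};
$$
see \cite[Lectures 16--18]{Lev}. If $B_\pm$ are the Blaschke products in $\CC_\pm$ with zeros $\La\cap\CC_\pm$, then for $y>0$
\begin{equation}\label{fact}
|G(\pm iy)|=e^{\pi y}\,\Omega(y)\,|B_\pm(\pm iy)|,\qquad
\Omega(y)=\Omega_G(y):=\exp\Big(\frac y\pi\int_\R\frac{\log|G(x)|}{x^2+y^2}\,dx\Big).
\end{equation}
A weight $v$ on $\R$ belongs to the Muckenhoupt class $(A_p)$ if
$$
\sup_I\ \frac1{|I|}\int_Iv\,dx\,\Big(\frac1{|I|}\int_Iv^{-q/p}dx\Big)^{p/q}<\infty,
$$
where $I$ runs over all intervals. The union of these classes is $(A_\infty)$. Our starting point is the following result of Belov and Lyubarskii \cite{BL}.

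\begin{theoremA}
If $G$ is of exponential type $\pi$ in both half-planes and $|G|^2\in(A_2)$, then the series \eqref{series} has a linear summation method in $L^2$.
\end{theoremA}

Both proofs in \cite{BL} take place in the Paley--Wiener space and so depend on the Plancherel theorem. We prove the following extension.

\begin{theorem}\label{main}
Let $1<p\le2$. Let $G$ be an entire function of exponential type $\pi$ in both half-planes, with simple zeros $\La$, such that $|G|^p\in(A_p)$. If $p<2$, assume also that
\begin{equation}\label{Bl}
\int_1^\infty\big(|B_+(iy)|+|B_-(-iy)|\big)\frac{dy}y=\infty .
\end{equation}
Then $\E(\La)$ is complete and minimal in $L^p$ and admits a summation method of Fej\'er type.
\end{theorem}

Condition \eqref{Bl} holds whenever $\La$ lies in a horizontal half-plane. No separation of $\La$ is required. Both restrictions in the theorem, \eqref{Bl} and $p\le2$, are sharp.

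\begin{theorem}\label{counter}
The following systems exist, each of them complete and minimal in all $L^p$, $1<p<\infty$.
\begin{itemize}
\item[(a)] Given a positive decreasing function $b$ with $\int_1^\infty b(y)\frac{dy}y<\infty$, a system with $|G|\simeq1$ on $\R$ and $|B_\pm(\pm iy)|\gtrsim b(y)$ for large $y$, which admits a linear summation method in $L^p$ only for $p=2$.
\item[(b)] Given $0\le\gamma<1/2$ and $\eps>0$, a system with real frequencies,
$$
|\la_n-n|\le\eps(1+|n|)^{-\gamma},\quad n\in\mathbb Z,\qquad |G(x-i)|\simeq1,\quad x\in\R,
$$
which admits no linear summation method in $L^p$ if $\frac12-\frac1p>\gamma$.
\end{itemize}
\end{theorem}

\begin{remark}
A translation of $\La$ by a complex number does not affect summability. Take $\gamma=0$ in (b) and apply Theorem \ref{main} to $\La+i$. We obtain a system which admits a summation method exactly for $p\le2$.

The bound for $\gamma$ is also sharp. If $p>2$ and $\gamma=\frac12-\frac1p$, the multiplier $M:e_n\mapsto(\la_n-n)e_n$ has norm $O(\eps)$ from $L^2$ to $L^p$ by the Sobolev embedding. Hence, for small $\eps$, the operator $\sum_{k\ge0}(it)^kM^k/k!$ is an isomorphism of $L^p$ which takes $e_n$ to $e_{\la_n}$. This is the classical argument of Duffin and Eachus.
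\end{remark}

Next we remove the Muckenhoupt condition. For every complete and minimal system in $L^p$ and every $y>0$, the function $G(x)/(x+iy)$ is the Fourier transform of some $\psi_{-iy}\in L^q(\R)$; see \eqref{psi}. Put
$$
N(y)=\frac{y^{1/q}\|\psi_{-iy}\|_{L^q(\R)}}{e^{-\pi y}|G(-iy)|}.
$$

\begin{theorem}\label{test}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] A complete and minimal system $\E(\La)$ in $L^p$ admits a summation method of Fej\'er type if
\begin{equation}\label{div}
\int_1^\infty\frac{dy}{yN(y)^q}=\infty .
\end{equation}
\item[(b)] For $p=2$ the same is true under the weaker condition
\begin{equation}\label{div2}
\int_1^\infty\frac{\Omega(y)^2}{\Pi(y)}\,\frac{dy}y=\infty,\qquad \Pi(y):=\frac y\pi\int_\R\frac{|G(x)|^2}{x^2+y^2}\,dx .
\end{equation}
\item[(c)] Let $a$ be a positive increasing function with $\int_1^\infty\frac{dy}{ya(y)}<\infty$. Then there is a complete and minimal system in $L^p$ with $N(y)^q\lesssim a(y)$ for large $y$ which admits no linear summation method.
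\end{itemize}
\end{theorem}

For $p=2$ we have $\Pi/\Omega^2\le2N^2$, so (c) shows that both tests are sharp. Condition $(A_2)$ concerns all intervals, while \eqref{div2} involves only Poisson means on the imaginary axis and allows the ratio $\Pi/\Omega^2$ to grow like $\log y$. One consequence is that a one-sided estimate of $|G|$ suffices.

\begin{theorem}\label{Ainf}
Let $1<p\le2$ and let $\E(\La)$ be complete and minimal in $L^p$. If $p<2$, assume that $\La$ lies in a horizontal half-plane. Suppose that $|G|^p\in(A_\infty)$ or, more generally, that
\begin{equation}\label{RJ}
\Big(\frac1y\int_{y/2<|x|<2y}|G(x)|^rdx\Big)^{1/r}\lesssim\Omega(y),\qquad y\ge1,
\end{equation}
for some $r>p$ (for $p=2$ one may take $r=2$). Then $\E(\La)$ admits a summation method of Fej\'er type.
\end{theorem}

For instance, \eqref{RJ} holds for Levinson's extremal sequence $\la_n=n+\frac{\sign n}{2p}$, for which $|G(x)|\simeq(1+|x|)^{-1/p}\dist(x,\La)$.

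Let us compare these results with earlier work. Summability implies hereditary completeness, which may fail for exponentials in $L^2$, as Baranov, Belov and Borichev showed \cite{BBB}. Baranov, Belov and Kulikov \cite{BBK} related hereditary completeness to the divergence of a logarithmic length when $G$ is small outside a lacunary family of intervals. The function in Theorem \ref{test}(c) is modelled on their examples. Condition $(A_2)$ is not necessary in Theorem A: this already follows from Semenov's Schauder basis of exponentials which is not a Riesz basis \cite{Sem}, combined with Pavlov's theorem \cite{Pav}.

In $L^p$, Sedletskii obtained summation bases for systems orthogonal to measures of a special form \cite{Sed1}. He also proved that the separated zeros of a sine-type function generate a basis if the function has an additional Fourier multiplier property \cite{Sed2}. The function in Theorem \ref{counter}(b) is of sine type, so for $p>2$ some additional hypothesis is needed even for summability.

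We do not obtain an explicit necessary and sufficient condition on $G$; the criterion in Proposition \ref{trace} is exact but implicit. Comparing Theorem \ref{counter}(a) with $\La=\mathbb Z+i$ shows that for $p\ne2$ no criterion can depend only on the order of magnitude of $|G|$ on $\R$.

{\bf Structure of the article.} Section \ref{s2} reduces summability to a statement about traces and introduces the resolvents. Theorems \ref{main}, \ref{test}(a,b) and \ref{Ainf} are proved in Section \ref{s3} by averaging the resolvents. The counterexamples are constructed in Section \ref{s4}.

The relation $U\lesssim V$ stands for $U\le CV$ with $C$ independent of the running variables, and $U\simeq V$ stands for $U\lesssim V\lesssim U$. For an entire function $h$ we put $h^\#(z)=\overline{h(\bar z)}$.

\section{Traces and resolvents}\label{s2}

\subsection{Generating functions}
Suppose that $\Im\la>-H$ on $\La$, where $H\ge1$. The counting function of $\La$ grows at most linearly, so for $y\ge2H$
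\begin{equation}\label{half}
\log\frac1{|B_-(-iy)|^2}=\sum_{\la\in\La\cap\CC_-}\log\Big(1+\frac{4y|\Im\la|}{|\la+iy|^2}\Big)
\lesssim\sum_{\la\in\La}\frac{y}{|\la|^2+y^2}\lesssim1 .
\end{equation}
In particular, \eqref{Bl} holds. The reflection $t\mapsto-t$ replaces $\La$ by $-\La$ and interchanges the half-planes.

\begin{lemma}\label{exact}
Let $G(z)=\hat g(z)+z\hat u(z)$, $g,u\in L^q$, be of exponential type $\pi$ in both half-planes, with simple zeros $\La$. Suppose that $\Omega(y)\gtrsim1/y$ for large $y$ and that $G$ is not the Fourier transform of a function from $L^q$. Then $\E(\La)$ is complete and minimal in $L^p$, with generating function $G$.
\end{lemma}

\begin{proof}
Let $\la\in\La$ and $v=g+\la u$. Then $\hat v(\la)=0$, and $G(z)/(z-\la)$ is the transform of the function $u(t)-i\int_{-\pi}^te^{i\la(s-t)}v(s)\,ds$ from $L^q$. This proves minimality.

Suppose that $0\ne f\in L^q$ and $\hat f=GS$ with $S$ entire. Then $S$ is a function of the Cartwright class of zero type, so $S(z)=cz^m\lim_{R\to\infty}\prod_{|z_n|<R}(1-z/z_n)$. Dividing by the Blaschke product of $S$ in $\CC_+$ we get
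$$
\Omega_S(y)=|c|y^m\prod_n\Big|1-\frac{iy}{z_n^*}\Big|,\qquad z_n^*=\Re z_n-i|\Im z_n| .
$$
Each factor is at least $(1+y^2/|z_n|^2)^{1/2}$. By hypothesis $S$ is not constant, so $\Omega_S(y)\gtrsim y$ and $\Omega_{\hat f}(y)\gtrsim1$ for large $y$. This is impossible, because $\hat f$ is bounded on $\R$ and tends to zero at infinity.
\end{proof}

\subsection{Trace criterion}
In the rest of this section $\E(\La)$ is complete and minimal in $L^p$. Put $P_\la f=\lng f,\phi_\la\rng e_\la$, and let $\D$ be the closed linear span of these projections in the operator norm. By a {\it nuclear functional} on the bounded operators in $L^p$ we mean
\begin{equation}\label{nucl}
\ell(T)=\sum_j\lng Tf_j,g_j\rng,\qquad\sum_j\|f_j\|_p\|g_j\|_q<\infty .
\end{equation}
If a sequence $T_n$ converges strongly to $T$, then $\ell(T_n)\to\ell(T)$, by the Banach--Steinhaus theorem and dominated convergence. We also use a theorem going back to Grothendieck: every continuous linear functional on the compact operators in a reflexive space has the form \eqref{nucl}; see \cite{FS}.

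Condition (ii) below is an $L^p$ version of the rank one density property from the theory of operator algebras; cf.\ \cite{KLP}.

\begin{proposition}\label{trace}
The following statements are equivalent.
\begin{itemize}
\item[(i)] $\E(\La)$ admits a linear summation method in $L^p$.
\item[(ii)] If $\ell$ is nuclear and $\ell(P_\la)=0$ for all $\la\in\La$, then $\ell(I)=0$.
\item[(iii)] $\E(\La)$ admits a summation method of Fej\'er type.
\end{itemize}
\end{proposition}

\begin{proof}
Under (i), each $S_n$ is the strong limit of a sequence from $\D$, and $S_n\to I$ strongly. This gives (ii). It remains to deduce (iii) from (ii).

Let $K_m$ be the Fej\'er operators of the trigonometric system, and let $\mathcal C_n$ be the convex hull of $\{K_m\}_{m\ge n}$. Suppose that $\dist(\mathcal C_n,\D)>0$. The Hahn--Banach theorem in the space of compact operators gives a nuclear $\ell$ with $\ell|_\D=0$ and $\Re\ell(K_m)\ge1$ for $m\ge n$. Since $K_m\to I$ strongly, this contradicts (ii).

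Thus there are $A_n\in\mathcal C_n$ and finite linear combinations $S_n'$ of the $P_\la$ such that $\|S_n'-A_n\|\le2^{-n-1}$. As $\|A_n\|\le1$, the contractions $S_n=S_n'/\max(1,\|S_n'\|)$ satisfy $\|S_n-A_n\|\le2^{-n}$. Therefore
$$
\Big\|\sum_{n\ge1}|S_nf-A_nf|\Big\|_p\le\|f\|_p .
$$
Norm convergence, convergence almost everywhere and the maximal inequality now pass from the Fej\'er means to $S_nf$.
\end{proof}

\subsection{Resolvents}
Fix $\la_0\in\La$ and put $\psi=G'(\la_0)\phi_{\la_0}$, so that $\hat\psi(z)=G(z)/(z-\la_0)$. For $z\in\CC$ define
\begin{equation}\label{psi}
\psi_z(t)=\psi(t)+i(\la_0-z)\int_{-\infty}^te^{iz(s-t)}\psi(s)\,ds,\qquad t\in\R .
\end{equation}
This function vanishes for $t<-\pi$ and equals $-iG(z)e^{-izt}$ for $t>\pi$. If $\Im z<0$, then $\psi_z\in L^q(\R)$ and $\hat\psi_z(x)=G(x)/(x-z)$. Subtracting the integral over $(\pi,\infty)$ we find
$$
\lng e_\mu,\psi_z\rng=\frac{G(\mu)-G(z)e^{i\pi(\mu-z)}}{\mu-z},
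$$
and by analyticity this holds for all $\mu,z\in\CC$. In particular, $\psi_\la=G'(\la)\phi_\la$ for $\la\in\La$.

For $z\notin\La$ consider the bounded operator
\begin{equation}\label{res}
R_zf=V_zf-\frac{\lng f,\psi_z\rng}{G(z)}\,e_z,\qquad V_zf(t)=-i\int_t^\pi e^{iz(t-s)}f(s)\,ds .
\end{equation}
It depends continuously on $z$ in the operator norm. Since $V_ze_\la=(e_\la-e^{i\pi(\la-z)}e_z)/(\la-z)$, we have
$$
R_ze_\la=\frac{e_\la}{\la-z},\qquad\la\in\La .
$$

The next lemma replaces the contour integration of \cite{BL}, and is the reason why we need no lower estimates of $G$ between its zeros. The proof uses the Berg--Dimovski convolution \cite{Dim}.

\begin{lemma}\label{means}
Let $T_n$ belong to the norm closed linear span of $\{R_z\}_{z\notin\La}$. If $\sup_n\|T_n\|<\infty$ and $T_ne_\la\to e_\la$ for all $\la\in\La$, then $\E(\La)$ admits a summation method of Fej\'er type.
\end{lemma}

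\begin{proof}
For $u,f\in L^p$ and $|t|<\pi$ put
$$
(u\circledast f)(t)=\int_{-\pi}^\pi\psi(\xi)\int_\xi^tu(t+\xi-s)f(s)\,ds\,d\xi .
$$
The inequalities of H\"older and Young give $\|u\circledast f\|_\infty\le\|\psi\|_q\|u\|_1\|f\|_p$. Direct integration gives
$$
e_\mu\circledast e_\la=\frac{\hat\psi(\mu)e_\la-\hat\psi(\la)e_\mu}{i(\la-\mu)}
=\frac{i\hat\psi(\mu)}{\mu-\la}\,e_\la,\qquad\mu\in\CC,\quad\la\in\La\setminus\{\la_0\},
$$
with the limiting value at $\mu=\la$.

Let $Q=I-P_{\la_0}$ and $M_uf=u\circledast Qf$. Then $\|M_u\|\lesssim\|u\|_p$, and $M_{e_\mu}$ is a multiple of $P_\mu$ for $\mu\in\La\setminus\{\la_0\}$. By completeness, the span of these $e_\mu$ is dense in $\{u:\lng u,\psi\rng=0\}$. Hence $M_u\in\D$ for all such $u$. For $z,\zeta\notin\La$ take $u=e_z/\hat\psi(z)-e_\zeta/\hat\psi(\zeta)$. Then $M_u=-i(R_z-R_\zeta)Q$, and so
$$
(z-\zeta)R_zR_\zeta=R_z-R_\zeta\in\D .
$$
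By continuity, $R_zR_\zeta\in\D$ for $z=\zeta$ as well. It follows that $T_n^2\in\D$. Since $T_n^2\to I$ strongly, condition (ii) of Proposition \ref{trace} holds.
\end{proof}

\section{Resolvent summation method}\label{s3}

\subsection{Means along the imaginary axis}
Let $c\ge0$ be a continuous function on $[1,\infty)$ such that $c(y)/G(-iy)$ is locally bounded and $\int_1^\infty c(y)\frac{dy}y=\infty$. Choose intervals $\Delta_n=[n,n']$ with $\int_{\Delta_n}c(y)\frac{dy}y=1$ and put
$$
T_n=i\int_{\Delta_n}c(y)R_{-iy}\,dy .
$$
For fixed $\la\in\La$ the corresponding eigenvalue $\int_{\Delta_n}c(y)\frac{iy}{\la+iy}\frac{dy}y$ tends to $1$. Since $\|V_{-iy}\|\le1/y$, the first term of \eqref{res} contributes an operator of norm at most $1$. By Lemma \ref{means}, a summation method of Fej\'er type exists as soon as the operators
\begin{equation}\label{Ln}
L_nf=\int_{\Delta_n}c(y)\frac{\lng f,\psi_{-iy}\rng}{G(-iy)}\,e_{-iy}\,dy
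\end{equation}
are uniformly bounded in $L^p$.

We will use Hardy's inequalities for the Laplace transform $\mathcal Lh(s)=\int_0^\infty e^{-sy}h(y)\,dy$:
\begin{equation}\label{Hardy}
\int_0^\infty|\mathcal Lh|^pds\lesssim\int_0^\infty|h|^py^{p-2}dy,\qquad
\int_0^\infty|\mathcal Lh|^qy^{q-2}dy\lesssim\int_0^\infty|h|^qds .
\end{equation}
The first is Minkowski's inequality applied to $\mathcal Lh(s)=\int_0^\infty e^{-u}h(u/s)s^{-1}du$, and the second is its dual. The second implies
\begin{equation}\label{Hardy2}
\int_0^\infty\big|e^{-\pi y}\hat g(-iy)\big|^qy^{q-2}dy\lesssim\|g\|_q^q,\qquad g\in L^q .
\end{equation}

\begin{proof}[Proof of Theorem \ref{test}(a)]
Take $c=N^{-q}$. Then
$$
|L_nf(t)|\le\|f\|_p\int_{\Delta_n}N(y)^{1-q}y^{-1/q}e^{-y(\pi-t)}dy .
$$
Since $p(1-q)=-q$ and $p/q=p-1$, the first inequality in \eqref{Hardy} yields
$$
\|L_nf\|_p^p\lesssim\|f\|_p^p\int_{\Delta_n}N(y)^{-q}\,\frac{dy}y=\|f\|_p^p ,
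$$
as required.
\end{proof}

\subsection{Dyadic estimates}
Let $1<p<r\le2$ or $p=r=2$. Put $I_0=[-1,1]$, $I_k=\{2^{k-1}<|x|\le2^k\}$ for $k\ge1$, and
$$
\|U\|_{(k)}=2^{k(1/p-1/r)}\|U\|_{L^r(I_k)} .
$$
We need a standard refinement of the Hausdorff--Young inequality.

\begin{lemma}\label{HY}
If $\sum_k\|U\|_{(k)}^q<\infty$, then $U=\hat u$ with $\|u\|^q_{L^q(\R)}\lesssim\sum_k\|U\|_{(k)}^q$.
\end{lemma}

\begin{proof}
For $p=2$ this is the Plancherel theorem. Let $p<2$, $\hat u_k=U\mathbf 1_{I_k}$, and let $r'<q$ be conjugate to $r$. The Hausdorff--Young and H\"older inequalities give
$$
\|u_k\|_{r'}\lesssim2^{k(1/q-1/r')}\|U\|_{(k)},\qquad\|u_k\|_\infty\lesssim2^{k/q}\|U\|_{(k)} .
$$
With $t_k=2^{-k/r'}$ and $\theta=1-r'/q$, this means that
$t_k^{-\theta}\max(\|u_k\|_{r'},t_k\|u_k\|_\infty)\lesssim\|U\|_{(k)}$.
The $J$-method of real interpolation now gives the required bound for $u=\sum u_k$ in $(L^{r'}(\R),L^\infty(\R))_{\theta,q}=L^q(\R)$; see \cite[Chapters 3 and 5]{BeL}.
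\end{proof}

We recall some properties of Muckenhoupt weights \cite[Chapters IV and V]{St}. A weight $v\in(A_\infty)$ satisfies a reverse H\"older inequality, and its arithmetic and geometric means over intervals are comparable. Also $\log v\in BMO$, so the mean of $\log v$ over $(-2y,2y)$ differs from its Poisson mean at $iy$ by $O(1)$. Hence, if $|G|^p\in(A_\infty)$ and $r\ge p$ is close to $p$, then
\begin{equation}\label{RH}
\Big(\frac1y\int_{-2y}^{2y}|G|^rdx\Big)^{1/r}\simeq\Big(\frac1y\int_{-2y}^{2y}|G|^pdx\Big)^{1/p}\simeq\Omega(y).
\end{equation}
In particular, $(A_\infty)$ implies \eqref{RJ}. If $|G|^p\in(A_p)$, then $G/(x+i)\in L^p(\R)$ and $|G|^p\in(A_s)$ for some $s<p$. In this case the numbers $\alpha_k=\|G\|_{L^p(-2^k,2^k)}$ satisfy, for some $\eta>0$,
\begin{equation}\label{growth}
2^{\eta(j-k)}\lesssim\alpha_j/\alpha_k\lesssim2^{(1-\eta)(j-k)},\qquad j\ge k .
\end{equation}

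\subsection{Proof of Theorem \ref{main}}
For $\la_0\in\La$ we have $G/(z-\la_0)\in L^p(\R)$. By the Hausdorff--Young and Paley--Wiener theorems, $G=(z-\la_0)\hat u$ with $u\in L^q$. By \eqref{RH} and \eqref{growth}, $\Omega(y)\gtrsim y^{\eta-1/p}$ for $y\ge1$.

Suppose that $G=\hat g$ with $g\in L^q$. For $p=2$ this contradicts $\alpha_k\to\infty$. For $p<2$, H\"older's inequality gives $|G(\pm iy)|\lesssim y^{-1/p}e^{\pi y}$, so $|B_\pm(\pm iy)|\lesssim y^{-\eta}$, contrary to \eqref{Bl}. Thus the system is complete and minimal by Lemma \ref{exact}.

For $p=2$ it remains to apply Theorem A and Proposition \ref{trace}, or Theorem \ref{test}(b) and \eqref{RH}. Let $p<2$. After a reflection we may assume that $\int_1^\infty|B_-(-iy)|\frac{dy}y=\infty$. Take $c(y)=|B_-(-iy)|$ in \eqref{Ln}. For $g\in L^q$ we have $\lng L_nf,g\rng=\lng f,u_n\rng$, where
$$
u_n=\int_{\Delta_n}c(y)\frac{\hat g(-iy)}{G(-iy)}\,\psi_{-iy}\,dy .
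$$
By \eqref{fact},
$$
|\hat u_n(x)|\le|G(x)|\int_1^\infty\frac{e^{-\pi y}|\hat g(-iy)|}{\Omega(y)\,|x+iy|}\,dy .
$$
Let $g_k^q$ be the part of the integral \eqref{Hardy2} taken over $[2^{k-1},2^k]$, $k\ge1$. By H\"older's inequality, the integral of $e^{-\pi y}|\hat g(-iy)|$ over this interval is $O(2^{k/q}g_k)$. By \eqref{RH}, $\Omega(y)\gtrsim2^{-k/p}\alpha_k$ there, and $\|G\|_{(j)}\lesssim\alpha_j$. Together with \eqref{growth} this gives
$$
\|\hat u_n\|_{(j)}\lesssim\sum_{k\ge1}\frac{\alpha_j}{\alpha_k}\min(1,2^{k-j})\,g_k\lesssim\sum_{k\ge1}2^{-\eta|j-k|}g_k .
$$
Lemma \ref{HY} and \eqref{Hardy2} show that $\|u_n\|_q^q\lesssim\sum_kg_k^q\lesssim\|g\|_q^q$. So the operators $L_n$ are uniformly bounded. \qed

\subsection{Means along the real axis. Proof of Theorem \ref{test}(b)}
Now $p=2$ and both Blaschke products may be very small on the imaginary axis, so we average the resolvents over $\R$. Let $\mathcal P_+$ be the orthogonal projection of $L^2(\R)$ onto $H^2(\CC_+)$. In this subsection the norms are those of $L^2(\R)$.

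{\it Step 1. A weight for one scale.} This step follows the argument of Koosis \cite{Koo}. Fix $y>0$ and put $a=\Pi(y)$. Let $\Phi$ be the analytic function in $\CC_+$ whose real part is the Poisson integral of $|G|^2+a$, normalized by $\Phi(iy)=2a$. For $\eps>0$ the function $\Phi_\eps=\Phi/(1+\eps\Phi)$ is bounded, so for $u\in L^2(\R)$
$$
\int_\R|\mathcal P_+u|^2\,\Re\Phi_\eps\,dx=\Re\int_\R\Phi_\eps\,(\mathcal P_+u)\,\bar u\,dx .
$$
Also $|\Phi_\eps|^2/\Re\Phi_\eps=(\eps+\Re\Phi^{-1})^{-1}\le|\Phi|^2/a$. The Cauchy--Schwarz inequality and Fatou's lemma give $\|G\mathcal P_+u\|\le a^{-1/2}\|\Phi u\|$. Therefore the function $v_y=\sqrt a\,|G/\Phi|\le1$ satisfies
$$
\|G\,\mathcal P_+(v_yF/G)\|\le\|F\|,\qquad F\in L^2(\R).
$$
Since $\Phi$ is outer, Jensen's inequality shows that
$$
\frac y\pi\int_\R\frac{v_y(x)\,dx}{x^2+y^2}\ge\frac{\Omega(y)}{2\sqrt{\Pi(y)}}=:\kappa(y).
$$

{\it Step 2. Summing over the scales.} By \eqref{div2} there are $y_k\in[2^k,2^{k+1}]$, $k\ge0$, with $\sum\kappa(y_k)^2=\infty$. Choose $c_k\ge0$ with $\sum c_k^2<\infty$ and $\sum c_k\kappa(y_k)=\infty$, and put
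$$
v=\sum_kc_k\theta_kv_{y_k},\qquad\theta_k(x)=\frac{y_k|x|}{x^2+y_k^2}.
$$
We have $\sum_k\theta_k(x)\lesssim\min(1,|x|)$. Multiplying all $c_k$ by a constant, we may assume that $v(x)\le\min(1,|x|)$. By Step 1,
\begin{equation}\label{vdiv}
\frac1\pi\int_\R\frac{v(x)}{|x|}\,dx\ge\sum_kc_k\kappa(y_k)=\infty ,
\end{equation}
and, for $F\in L^2(\R)$ with compact support in $\R\setminus\La$,
\begin{equation}\label{vbound}
\|G\,\mathcal P_+(vF/G)\|\le\sum_kc_k\|\theta_kF\|\lesssim\Big(\sum_k\|\theta_kF\|^2\Big)^{1/2}\lesssim\|F\| .
\end{equation}

{\it Step 3. The means.} We pass to bounded Cauchy integrals as in Pommerenke's computation of the analytic capacity of linear sets \cite{Pom}. By \eqref{vdiv} there is a finite union $E_n$ of compact intervals in $\{|x|>n\}\setminus\La$ with $\int_{E_n}v(x)|x|^{-1}dx\ge n$. For $z\notin E_n$ put
$$
h_n(z)=\frac1\pi\int_{E_n}\frac{v(x)\sign x}{x-z}\,dx,\qquad m_n(z)=\tanh\frac{h_n(z)}2 .
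$$
Since $|\Im h_n|\le1$, we have $|m_n|\le1$. For fixed $z$ we have $h_n(z)=h_n(0)(1+O(1/n))$ and $h_n(0)\to+\infty$, so $m_n(z)\to1$. Further, $m_n$ vanishes at infinity and is real on $\R\setminus E_n$. Therefore
$$
m_n(z)=\frac1\pi\int_{E_n}\frac{J_n(x)}{x-z}\,dx,\qquad J_n(x)=\Im m_n(x+i0),
$$
and on $E_n$ we have $|J_n|=\sin v/(\cosh\Re h_n+\cos v)\le v$.

The operator $T_n=-\frac1\pi\int_{E_n}J_n(x)R_x\,dx$ satisfies $T_ne_\la=m_n(\la)e_\la$. To bound it, we pass to adjoints with respect to $\lng\cdot,\cdot\rng$. If $g\in L^2$ and $F=\hat g$, then
$$
\widehat{R_x^*g}(z)=\frac{F(z)-G(z)F(x)/G(x)}{z-x},
$$
because both sides belong to the Paley--Wiener space and agree on $\La$. Integrating in $x$ and taking boundary values from $\CC_+$, we obtain
$$
\widehat{T_n^*g}=m_nF-2iG\,\mathcal P_+(J_nF/G).
$$
Since $|J_n|\le v$, inequality \eqref{vbound} shows that $\sup_n\|T_n\|<\infty$. Lemma \ref{means} completes the proof. \qed

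\subsection{Proof of Theorem \ref{Ainf}}
By H\"older's inequality we may decrease $r$ in \eqref{RJ}, so we assume that $p<r\le2$ or $p=r=2$. For $p<2$ we assume, after a reflection, that $\Im\la$ is bounded below. Then $e^{-\pi y}|G(-iy)|\simeq\Omega(y)$ for large $y$, by \eqref{half}. For $p=2$ we have $\Pi(y)=2y\|\psi_{-iy}\|_{L^2(\R)}^2$. In both cases, by Theorem \ref{test}, it suffices to prove that
\begin{equation}\label{goal}
\int_1^\infty\frac{\Omega(y)^q}{\|\psi_{-iy}\|_{L^q(\R)}^q}\,\frac{dy}{y^2}=\infty .
\end{equation}
Put
$$
d_k=\|G\|_{(k)}^q,\qquad D_k=\sum_{j\ge0}d_j\min(1,2^{q(k-j)}).
$$
For $k\ge1$ and $2^{k-1}\le y\le2^k$, condition \eqref{RJ} and Lemma \ref{HY} give
\begin{equation}\label{dD}
d_k\lesssim y^{q-1}\Omega(y)^q,\qquad\|\psi_{-iy}\|_{L^q(\R)}^q\lesssim y^{-q}D_k .
\end{equation}
So \eqref{goal} will follow if $\sum d_k/D_k=\infty$.

First, $\sum2^{-qk}d_k<\infty$, so the numbers $D_k$ are finite. For $p=2$ this says that $G/(x+i)\in L^2(\R)$. For $p<2$ it follows from \eqref{dD}, since \eqref{Hardy2} with $g=\psi$ gives $\int_1^\infty\Omega(y)^qy^{-2}dy<\infty$.

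Second, $\sum d_k=\infty$, so $D_k\to\infty$. Indeed, $G$ is the transform of the distribution $i\psi'-\la_0\psi$ supported in $[-\pi,\pi]$. If $\sum d_k$ were finite, this distribution would belong to $L^q$ by Lemma \ref{HY}, contrary to completeness.

Finally, $D_k$ increases and $2^{-qk}D_k$ decreases, so $D_j\min(1,2^{q(k-j)})\le D_k$ for all $j,k$. If $\sum_{j>J}d_j/D_j\le1/2$ for some $J$, then $D_k\le\sum_{j\le J}d_j+D_k/2$ for all $k$. This is impossible, since $D_k\to\infty$. \qed

\section{Systems without summation methods}\label{s4}

\subsection{Functionals with zero trace}
Let $\E(\La)$ be complete and minimal in $L^p$, and let $\sigma$ be the distribution supported in $[-\pi,\pi]$ with $\hat\sigma=G$. In the sense of distributions on $\R$,
\begin{equation}\label{ode}
i\psi_\la'-\la\psi_\la=\sigma,\qquad\la\in\La .
\end{equation}
Denote by $\ZZ$ the linear space of functions on $\La$ of the form
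$$
F(\la)=G'(\la)\ell(P_\la)=\sum_j\lng f_j,\psi_\la\rng\,\hat g_j(\la),
$$
where $\ell$ is a functional \eqref{nucl} with $\ell(I)=\sum_j\lng f_j,g_j\rng=0$. Let $\|F\|_\ZZ$ be the infimum of $\sum\|f_j\|_p\|g_j\|_q$ over such representations. Clearly, $\sum\|F_n\|_\ZZ<\infty$ implies $\sum F_n\in\ZZ$. For an entire $F$ we write $F\in\ZZ$ if $F|_\La\in\ZZ$.

As in Enflo's work on the approximation problem \cite{Enf}, the obstruction to summability will be a trace functional assembled from pieces with summable norms.

\begin{lemma}\label{obst}
Let $G(0)\ne0$ and $G(z)=\hat g(z)+zF(z)$, where $g\in L^q$ and $F\in\ZZ$ is entire. Then $\E(\La)$ admits no linear summation method in $L^p$.
\end{lemma}

\begin{proof}
Let $\ell$ represent $F$, and put $\ell_0(T)=\lng Te_0,g\rng/G(0)$. Then $\ell_0(I)=1$ and $G'(\la)\ell_0(P_\la)=-\hat g(\la)/\la=F(\la)$. So $\ell_0-\ell$ violates condition (ii) of Proposition \ref{trace}.
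\end{proof}

We have two ways to produce elements of $\ZZ$.

\begin{lemma}\label{comm}
If $u\in C_c^\infty(-\pi,\pi)$, then $\hat u\in\ZZ$, and for all $f\in C^\infty(\R)$ and $x\in\R$
$$
|\sigma(f)|\,\|\hat u\|_\ZZ\le\|f'-ixf\|_p\|u\|_q+\|f\|_p\|u'+ixu\|_q .
$$
\end{lemma}

\begin{proof}
Put $\ell(T)=\lng T(f'-ixf),u\rng+\lng Tf,u'+ixu\rng$. Then $\ell(I)=\int(fu)'dt=0$, and by \eqref{ode}
$$
G'(\la)\ell(P_\la)=\lng f'-i\la f,\psi_\la\rng\,\hat u(\la)=i\sigma(f)\hat u(\la).
$$
It remains to note that $\sigma(f)\neq0$ for some $f$.
\end{proof}

Let $\mathcal K$ be the set of H\"older continuous functions of order $1/2$ on $\R$ supported in $[-\frac3{20},\frac3{20}]$.

\begin{lemma}\label{gap}
Let $p\ne2$, $k\in\mathcal K$, and let $c,s\in\R$ satisfy $|c|,|c+s|\le2$. Suppose that $\sigma$ vanishes on $(c-\frac14,c+\frac14)$, and let $G_c$ be the transform of the part of $\sigma$ to the left of $c$. Then there is a nuclear functional $\ell$ with
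$$
G'(\la)\ell(P_\la)=-ie^{is\la}G_c(\la)\hat k(\la),\qquad\ell(I)=k(-s).
$$
\end{lemma}

\begin{proof}
Let $\omega_j(t)=2^j\omega(2^jt)$, where $\omega\in C_c^\infty(-\frac1{20},\frac1{20})$ and $\int\omega=1$. Since $\omega_j*\omega_j*k\to k$ uniformly,
$$
k=\omega_0*(\omega_0*k)+\sum_{j\ge0}(\omega_{j+1}+\omega_j)*\big((\omega_{j+1}-\omega_j)*k\big).
$$
All factors are supported in $[-\frac15,\frac15]$. Put $m=\max(p,q)>2$. In the $j$-th term the first factor has norm $O(2^{j/m})$ in $L^{\min(p,q)}$, and the second is uniformly $O(2^{-j/2})$. Naming the factors appropriately, we get $k=\sum f_j*g_j$ with $\sum\|f_j\|_p\|g_j\|_q<\infty$.

By \eqref{ode}, $\psi_\la(t)=-ie^{-i\la t}G_c(\la)$ for $|t-c|<\frac14$. Hence the pairs $f_j(c-t)$, $g_j(t-c-s)$ define the required functional.
\end{proof}

Fix an even function $\chi\in C_c^\infty(-\frac1{20},\frac1{20})$ which is nonincreasing on $[0,\infty)$ and equals $1$ on $[-\frac1{40},\frac1{40}]$.

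\subsection{Proof of Theorem \ref{test}(c)}
Choose $\rho_1\ge2$ and $\rho_{j+1}\ge2\rho_j$ so that $\int_{\rho_j}^\infty\frac{dy}{ya(y)}\le2^{-j}$, and let $n(y)=1+\#\{j:\rho_j\le y\}$. Then $\int_1^\infty\frac{n(y)^q}{ya(y)}dy<\infty$. Hence the function
$$
g_0(\pi-s)=n(1/s)\big(s\,a(1/s)\big)^{-1/q},\qquad0<s<1,
$$
extended by zero, belongs to $L^q$. Put
$$
u_j(t)=\rho_j^{-1}\chi(t)e^{-i\rho_jt},\qquad F=\sum_j\hat u_j,\qquad g=g_0+\eps g_1,\qquad G(z)=\hat g(z)+zF(z),
$$
where $g_1(t)=e^{\beta t}$ on $(-\pi,\pi)$. We choose $\beta\in\R$ so that $\hat g_0+zF$ has no zeros on the line $\Im z=\beta$, which contains all zeros of $\hat g_1$. Then we choose $\eps>0$ so that $-\eps$ is not a critical value of $(\hat g_0+zF)/\hat g_1$. The zeros of $G$ are then simple, and $G(0)>0$.

We have $\hat g(\pm iy)\gtrsim e^{\pi y}/y$ and $F(\pm iy)=O(e^y)$, so $|G(\pm iy)|\simeq\hat g(\pm iy)$ for large $y$. The rapid decay of $\hat\chi$ and the Riemann--Lebesgue lemma give $G(\rho_j)\to\hat\chi(0)\ne0$. By Lemma \ref{exact}, the zeros of $G$ generate a complete and minimal system in $L^p$.

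Integration over $1/y<s<2/y$ gives, for large $y$,
$$
e^{-\pi y}|G(-iy)|\gtrsim n(y)\,y^{-1/p}a(y)^{-1/q}.
$$
The function $1/(x+iy)$ is the transform of a function of $L^1$-norm $1/y$, and $x/(x+iy)$ is the transform of a measure of norm $2$. Therefore
$$
\|\psi_{-iy}\|_{L^q(\R)}\le\frac{\|g\|_q}y+\sum_j\min\Big(2\|u_j\|_q,\frac{\|u_j'\|_q}y\Big)
\lesssim\frac1y+\sum_j\min\Big(\frac1{\rho_j},\frac1y\Big)\lesssim\frac{n(y)}y .
$$
Thus $N(y)^q\lesssim a(y)$.

Finally, Lemma \ref{comm} with $x=\rho_j$ and $f=e_{\rho_j}$ gives $|G(\rho_j)|\,\|\hat u_j\|_\ZZ\lesssim1/\rho_j$. Hence $F\in\ZZ$, and Lemma \ref{obst} applies. \qed

\subsection{An oscillating function}
Put $Y=\chi\mathbf 1_{(0,\infty)}$. Then $Y'=\delta_0+\nu$ with $\nu\in C_c^\infty(0,\frac1{20})$, so
\begin{equation}\label{one}
1=-iz\hat Y(z)-\hat\nu(z).
\end{equation}
The functions $Y_j(t)=Y(2^jt)-Y(2^{j+1}t)$ are nonnegative, belong to $C_c^\infty(0,\frac1{20})$, and satisfy
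\begin{equation}\label{Yj}
Y=\sum_{j\ge0}Y_j,\qquad\|Y_j\|_q\simeq2^{-j/q},\qquad\|Y_j'\|_q\simeq2^{j/p},\qquad\|Y_j'\|_1\simeq1 .
\end{equation}

\begin{lemma}\label{chirp}
For $0\le\gamma<1/2$ there is a distribution $\tau$ supported in $[-\frac1{20},\frac1{20}]$ such that $h=\hat\tau$ has the following properties.
\begin{itemize}
\item[(i)] $|h(x)|\lesssim(1+|x|)^{-\gamma}$ on $\R$, and $|h(z)|\lesssim e^{|\Im z|/20}$ on $\CC$.
\item[(ii)] $h\hat Y$ and $h^\#\hat Y$ are transforms of functions from $\mathcal K$. If $\gamma=0$, then so is $(1-hh^\#)\hat Y$.
\item[(iii)] Let $\hat\tau_1=h+h^\#$. There are $f_j\in C^\infty(\R)$ with $\|f_j\|_\infty\lesssim1$, $\|f_j'\|_\infty\lesssim2^j$, and $|\tau_1(f_j)|\gtrsim2^{j(1/2-\gamma)}$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
For fixed $\theta\in C_c^\infty(\R)$ and real $a\ne0$, van der Corput's lemma \cite[Chapter VIII]{St} gives
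\begin{equation}\label{vdC}
\sup_{t\in\R}\Big|\int_\R\theta(2^{-j}x)\,e^{ia2^{-j}x^2}e^{-ixt}dx\Big|\lesssim2^{j/2}.
\end{equation}
Take a real smooth $\beta$ supported in $\{\frac12\le|x|\le2\}$ with $\sum_{j\ge0}\beta(2^{-j}x)^2=1$ for $|x|\ge1$. Put
$$
\zeta_j(x)=\beta(2^{-j}x)\,e^{i2^{-j}x^2/400},\qquad Z=\sum_{j\ge0}2^{-j\gamma}\zeta_j .
$$
The inverse transform of $\zeta_j$ is $\frac{2^j}{2\pi}\int\beta(u)e^{i2^j(u^2/400-ut)}du$. For $|t|\ge\frac1{50}$ we have $|u/200-t|\ge|t|/2$ on the support of $\beta$. Integration by parts shows that for these $t$ the inverse transform and each of its derivatives are $O((2^j|t|)^{-M})$ for every $M$. Let $\tau$ be the inverse transform of $Z$ multiplied by $\chi$. Then $h-Z$ is a Schwartz function. This gives the first estimate in (i), and the second follows by the Phragm\'en--Lindel\"of principle.

The inverse transforms in (ii) are supported in $[-\frac3{20},\frac3{20}]$. By \eqref{one}, up to rapidly decreasing terms, the three functions in (ii) are equal on $\R$ to
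$$
\frac ix\sum_j2^{-j\gamma}\zeta_j,\qquad\frac ix\sum_j2^{-j\gamma}\bar\zeta_j,\qquad
-\frac ix\sum_j(\zeta_j\bar\zeta_{j+1}+\bar\zeta_j\zeta_{j+1}).
$$
In each case \eqref{vdC} shows that the inverse transform $k_j$ of the $j$-th term satisfies $\|k_j\|_\infty\lesssim2^{-j/2}$ and $\|k_j'\|_\infty\lesssim2^{j/2}$. Hence $\sum k_j$ is H\"older continuous of order $1/2$.

For (iii) take $f_j(t)=2^{-j/2}\int\bar\zeta_j(x)e^{ixt}dx$. The upper bounds follow from \eqref{vdC}, and
$$
\tau_1(f_j)=2^{-j/2}\int_\R(h+\bar h)\bar\zeta_j\,dx=2^{j(1/2-\gamma)}\int_\R\beta^2dx+O(1).
$$
Here we applied \eqref{vdC} with $t=0$ to $\zeta_{j\pm1}\bar\zeta_j$, $\bar\zeta_{j\pm1}\bar\zeta_j$ and $\bar\zeta_j^2$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}(a)}
We may assume that $b(y)\ge1/y$. Take $h$ from Lemma \ref{chirp} with $\gamma=0$. Let $E_j$ be the transform of $Y_j(\pi-|t|)$, and put
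$$
E=\sum_{j\ge0}b(2^j)E_j,\qquad G(z)=1+\eps\big(e^{iz}h(z)+zE(z)\big).
$$
Since $\sum b(2^j)<\infty$, the function $xE(x)$ is bounded on $\R$ by \eqref{Yj}. Choose $\eps>0$ so small that $|G-1|\le1/2$ on $\R$, and such that $-1/\eps$ is not a critical value of $e^{iz}h+zE$. Then $G$ has simple zeros and $\Omega\simeq1$.

For $2^j\le y<2^{j+1}$ we have
$$
yE(\pm iy)\ge yb(2^j)e^{\pi y}\int_0^\infty Y_j(t)e^{-yt}dt\gtrsim b(y)e^{\pi y},
$$
while the other terms of $G(\pm iy)$ are $O(e^{2y})$. So $G$ is of type $\pi$ in both half-planes, and $|B_\pm(\pm iy)|\gtrsim b(y)$ for large $y$. By \eqref{one}, $G=\hat g+zF$ with $g\in C_c^\infty(-\pi,\pi)$ and
$$
F=-i\hat Y-i\eps e^{iz}h\hat Y+\eps E .
$$
The function $F$ is the transform of a bounded function on $(-\pi,\pi)$. By Lemma \ref{exact}, the system is complete and minimal in every $L^p$. Theorem A gives a summation method in $L^2$.

Let $p\ne2$. We show that all three terms of $F$ belong to $\ZZ$. The distribution $\sigma$ is the sum of $\delta_0$, of $\eps\tau(\cdot-1)$, and of a part supported in $\{3\le|t|\le\pi\}$. Apply Lemma \ref{comm} with $x=0$ and $f(t)=\chi(2^jt)$. We have $\sigma(f)=1$, $\|f\|_p\simeq2^{-j/p}$ and $\|f'\|_p\simeq2^{j/q}$. By \eqref{Yj}, $\|E_j\|_\ZZ\lesssim1$, so $E\in\ZZ$.

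Lemma \ref{gap} applies with $c=-\frac12,\frac12,\frac32$, and
$$
G_{1/2}-G_{-1/2}=1,\qquad G_{3/2}-G_{1/2}=\eps e^{iz}h .
$$
For fixed $k$ and $s$, the value $\ell(I)$ in that lemma does not depend on $c$. Take the first difference with $s=0$ or $s=1$, and the second with $s=-1$. We obtain
$$
\hat k,\quad e^{iz}\hat k,\quad h\hat k\ \in\ZZ,\qquad k\in\mathcal K .
$$
By Lemma \ref{chirp}(ii), it follows that $e^{iz}h\hat Y\in\ZZ$ and
$$
\hat Y=(1-hh^\#)\hat Y+h\cdot h^\#\hat Y\in\ZZ .
$$
Hence $F\in\ZZ$, and Lemma \ref{obst} applies. \qed

\subsection{Proof of Theorem \ref{counter}(b)}
Take $h$ from Lemma \ref{chirp}, let $h_1=h+h^\#$, and put
$$
G(z)=\cos\pi z+\eps_1h_1(z),\qquad\sigma=\tfrac12(\delta_{-\pi}+\delta_\pi)+\eps_1\tau_1 .
$$
For small $\eps_1>0$ we have $\eps_1|h_1(z)|\le\frac12|\cos\pi z|$ whenever $\Re z\in\mathbb Z$ or $|\Im z|\ge1$. In particular, $G(0)\neq0$ and $|G(x-i)|\simeq1$. By Rouch\'e's theorem, $G$ has exactly one zero $\mu_n$ in each strip $n<\Re z<n+1$. This zero is simple, and it is real since $G^\#=G$. From $|\cos\pi\mu_n|=\eps_1|h_1(\mu_n)|$ we get
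$$
|\mu_n-n-\tfrac12|\lesssim\eps_1(1+|n|)^{-\gamma}.
$$
For small $\eps_1$ the required sequence will be $\la_n=\mu_n-\frac12$. As translations do not matter, we work with $\La=\{\mu_n\}$.

Using \eqref{one} at $z$ and at $-z$, we write $G=\hat g+zF$ with $g\in C_c^\infty(-\pi,\pi)$ and
$$
F(z)=-\tfrac i2e^{-i\pi z}\hat Y(z)+\tfrac i2e^{i\pi z}\hat Y(-z)-i\eps_1h_1(z)\hat Y(z).
$$
Again $F$ is the transform of a bounded function on $(-\pi,\pi)$. Since $\Omega(y)\gtrsim1$ and $|G(n)|\ge\frac12$ for $n\in\mathbb Z$, the system is complete and minimal in every $L^p$ by Lemma \ref{exact}.

Let $\frac12-\frac1p>\gamma$. Apply Lemma \ref{gap} with $c=-2$ and $s=\pi$. Here $G_c(z)=\frac12e^{-i\pi z}$ and $k(-\pi)=0$, so $\hat k\in\ZZ$ for all $k\in\mathcal K$. In particular, $h_1\hat Y\in\ZZ$.

Now let $u_j(t)$ be either $Y_j(\pi+t)$ or $Y_j(\pi-t)$, and take $f_j$ from Lemma \ref{chirp}(iii). Then $\sigma(f_j)=\eps_1\tau_1(f_j)+O(1)$. For large $j$, Lemma \ref{comm} with $x=0$ and \eqref{Yj} give
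$$
\|\hat u_j\|_\ZZ\lesssim\frac{2^j\,2^{-j/q}+2^{j/p}}{2^{j(1/2-\gamma)}}\lesssim2^{-j(1/2-1/p-\gamma)} .
$$
These bounds are summable, so the first two terms of $F$ also belong to $\ZZ$. By Lemma \ref{obst}, there is no linear summation method in $L^p$. \qed

\end{document}
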